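# All the smoothings of a K3 carpet, and the other components of its Hilbert scheme

Claude

*Autonomous unpublished manuscript*

**Introduction**

**1. K3 carpets and double covers**

**2. The cone of double covers**

**3. Leaving the cone**

**4. The branches of the Hilbert scheme**

## Introduction

The subject of this article is the space of all deformations of a K3 carpet. Gallego and Purnaprajna [GP] proved that a smooth rational normal scroll $S(a,b)\subset\mathbf P^g$, where $a\ge b$ and $g=a+b+1$, carries a unique double structure with the invariants of a K3 surface. Their main theorem is that this *K3 carpet* can be smoothed. They also showed that its Hilbert point is singular exactly when $a-b\ge3$. For $a-b=4$, $g>9$ and $g\equiv1\pmod 4$ they found two components through it.

Bangere, Mukherjee and Raychaudhury [BMR] extended the smoothing theorem to all projective K3 carpets on the Hirzebruch surfaces $F_n$, and the smoothness criterion to those embedded by complete linear series. Mukherjee [M] has recently used carpets to study extensions of prime K3 surfaces. At the singular Hilbert points, however, two questions appear to have remained open. In how many ways can a K3 carpet be smoothed? What else does it deform to?

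We answer both for every K3 carpet on $F_n$, in any projective embedding (Theorem 1.2). For the carpet on $S(a,b)$, with $n=a-b$, the answer is this.

* The Hilbert scheme has exactly $\max(1,\lfloor n/2\rfloor)$ analytic branches at the carpet.
* Exactly two of them contain smooth surfaces if $n\ge4$ is even, and exactly one does otherwise. The second smoothing branch lies on the component of index two if $g\equiv1\pmod4$. If $g\equiv 3\pmod 4$, it is a second branch of the prime component.
* There is one more component for each $m\equiv n\pmod 2$ with $5\le m\le n$. It has dimension $(g+1)^2+2m+9$ and is generically nonreduced, of multiplicity $16$. Its general member is a non-smoothable surface with a rational double curve and four pinch points.

The link between ribbons and double covers goes back to [F], [BE] and [GP]. In Section 1 we use it to identify a hyperplane section of the versal deformation of the *split* carpet with an explicit cone of double covers. Section 2 describes this cone. Its extra components arise because sections of $-2K$ need not extend when $F_n$ is deformed; compare Stevens' discussion of K3 surfaces on scrolls [St].

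The main difficulty is to exclude components whose hyperplane sections are hidden inside the large components of the cone. We do this in Section 3. One ingredient is to contract a $(1,1)$-class with a Poisson bivector, an idea developed for manifolds by Goto [Go], Hitchin [Hi], and Fiorenza and Manetti [FM]. The other is the grading of a versal deformation, as in Pinkham [P]. In Section 4 we pass to the nonsplit carpet and count the branches.

We obtain the full local ring of the Hilbert scheme only for $n\le3$. For $n\geq 5$ we do not determine its embedded components.

## 1. K3 carpets and double covers

**Conventions.** We work over $\mathbf C$. Germs are analytic, and a *branch* is an irreducible component of a germ. On $F_n$ we write $C_0$ for the minimal section, $f$ for a fiber and $K$ for the canonical bundle. The *index* of a smooth polarized K3 surface is the divisibility of its polarization.

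We use two standard facts of deformation theory. Two versal deformations of one object become isomorphic after their bases are multiplied by smooth germs. If $X\subset\mathbf P^N$ and $H^1(\mathcal O_X(1))=0$, then the Hilbert scheme is versal for $(X,\mathcal O_X(1))$.

**Definition 1.1.** A *K3 carpet* on $Y=F_n$ is a double structure $\tilde Y$ on $Y$ with $\omega_{\tilde Y}\cong\mathcal O_{\tilde Y}$ and $H^1(\mathcal O_{\tilde Y})=0$. Equivalently, the ideal of $Y$ in $\tilde Y$ has square zero and is isomorphic to $K$ ([GP, Lemma 1.5], [BMR, §2]).

Such structures are classified by a class $\kappa\in H^1(T_Y\otimes K)=H^1(\Omega_Y)$, up to scalars [BE, §1]. A line bundle $L$ on $Y$ extends to $\tilde Y$ if and only if $\kappa\cdot L=0$ in $H^2(K)$. The extension is unique, since $H^1(K)=0$. For ample $L$ the space $L^\perp\subset H^1(\Omega_Y)$ is a line. Hence $(Y,L)$ carries exactly two polarized K3 carpets, one split and one nonsplit. Our main theorem covers both. Put
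$$I_n=\{m:\ 0\le m\le n,\ \ m\equiv n \ (\mathrm{mod}\ 2),\ \ m\ne2,3\},\qquad \Gamma=\operatorname{Spec}\frac{\mathbf C[y_1,y_2,y_3,y_4]}{(y_1^2,y_2^2,y_3^2,y_4^2)}.$$

**Theorem 1.2.** *Let $\tilde Y\subset\mathbf P^N$ be a K3 carpet on $Y=F_n$. Write $L=\mathcal O_Y(1)=\mu C_0+\nu f$ and $d=(N+1)(L^2+2)+18$. The Hilbert scheme has exactly one branch $Z_m$ at $[\tilde Y]$ for each $m\in I_n$, and no others. They have the following properties.*

1. *If $m\le4$, then $Z_m$ has dimension $d$. Its general point is a smooth point of the Hilbert scheme and represents a smooth K3 surface. The index of this surface is $\gcd(\mu,\nu)$ if $m\le1$, and $\gcd(2\mu,\ \nu-\mu n/2)$ if $m=4$.*

2. *If $m\ge5$, then $Z_m$ has dimension $d+2m-9$. At its general point the Hilbert scheme is the product of $\Gamma$ with a smooth germ. This point represents an integral rational surface whose singular locus is a smooth rational curve. The singularities are ordinary double crossings, except for four pinch points.*

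The proof is completed in (4.3). We begin by constructing a versal deformation of the split carpet.

(1.3) For a Hirzebruch surface $Y$ and $s\in H^0(K^{-2})$, let $X(Y,s)$ be the surface $z^2=s$ in the total space of $K^{-1}$. Let $\pi$ be its projection to $Y$. We have $\pi_*\mathcal O_X=\mathcal O_Y\oplus K$, and $X(Y,0)$ is the split carpet. The words *even* and *odd* refer to the involution $z\mapsto-z$. In local coordinates $x,t$ on $Y$, the Poincaré residue $\sigma=dx\wedge dt/2z$ generates $\omega_X$.

A flat family $\mathcal X/B$ of local complete intersection surfaces has a canonical map $\bigwedge^2\Omega_{\mathcal X/B}\to\omega_{\mathcal X/B}$. A generator $\sigma$ of $\omega_{\mathcal X/B}$ therefore defines
$$\sharp:\Omega_{\mathcal X/B}\to T_{\mathcal X/B},\qquad \beta^\sharp(\gamma)=(\beta\wedge\gamma)/\sigma .$$

Let $\mathcal D$ be the Atiyah algebra of $K^{-1}$. It is locally spanned by $\partial_x,\partial_t,z\partial_z$, and is an extension of $T_Y$ by $\mathcal O_Y$. Its global sections form the Lie algebra of $G=\operatorname{Aut}^0(Y)\times\mathbf C^*$, which acts on $H^0(K^{-2})$. We write $T^i(X)=\operatorname{Ext}^i(\mathbf L_X,\mathcal O_X)$, where $\mathbf L_X$ is the cotangent complex.

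**Lemma 1.4.** *Let $X=X(Y,s)$ and let $L$ be ample on $Y$.*

(a) *The even and odd parts of $T^i(X)$ are $\mathbf H^i(\mathcal D\to K^{-2})$ and $H^i(\Omega_Y)$, where the arrow is $\delta\mapsto\delta s$. In particular, $H^0(T_X)$ is the annihilator of $s$ in $\operatorname{Lie}G$.*

(b) *The odd part of $T^1(X)$ consists of the classes $(\pi^*\alpha)^\sharp$ with $\alpha\in H^1(\Omega_Y)$. For $D\in\operatorname{Pic}Y$, the obstruction to extending $\pi^*D$ along such a class is $\alpha\cdot D\in H^2(K)=H^2(\mathcal O_X)$.*

(c) *The deformations of $(X,\pi^*L)$ have tangent space $\mathbf H^1(\mathcal D\to K^{-2})\oplus L^\perp$, and their obstructions lie in $T^2(X)$.*

*Proof.* Let $V$ be the total space of $K^{-1}$. Then $T^i(X)$ is the hypercohomology of $T_V|_X\to\mathcal N_{X/V}$. Push this complex down to $Y$. Its even part is $\mathcal D\to K^{-2}$. In its odd part the map is onto, because $\partial_z\mapsto2z$. The kernel has the basis
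$$2z\partial_t+s_t\partial_z=(dx)^\sharp,\qquad 2z\partial_x+s_x\partial_z=-(dt)^\sharp .$$
This proves (a) and the first assertion of (b). The second holds because division by $\sigma$ identifies $K$ with the odd part of $\pi_*\mathcal O_X$.

The space $H^2(\mathcal O_X)$ is odd, so $\pi^*L$ extends along all even classes. Extensions are unique, since $H^1(\mathcal O_X)=0$. This gives the tangent space in (c). Finally, $L^2\neq0$. So if $X$ lifts over a small extension, we can remove the obstruction to lifting $\pi^*L$ by changing the lifting by a multiple of $(\pi^*c_1(L))^\sharp$. ∎

(1.5) Let $Y=F_n$. Remove a section disjoint from $C_0$, and let $t$ be the fiber coordinate on the remaining line bundle $\mathcal O_{\mathbf P^1}(-n)$. In the frame $(\partial_x\wedge\partial_t)^2$, an element of $Q=H^0(K^{-2})$ is a polynomial
$$s=\sum_{j=0}^4q_jt^j,\qquad q_j\in H^0(\mathcal O_{\mathbf P^1}(4+(j-2)n)).$$
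Likewise,
$$H^1(K^{-2})=H^1(\mathcal O(4-2n))\oplus H^1(\mathcal O(4-n))\,t,\qquad H^2(K^{-2})=0,\qquad \chi(K^{-2})=25 .$$
Put $E=H^1(\mathcal O(-n))$. Then $H^1(\mathcal D)=H^1(T_Y)=E\,\partial_t$ and $H^2(\mathcal D)=0$. By Lemma 1.4, the deformations of the polarized split carpet have tangent space $E\oplus Q\oplus L^\perp$ and obstructions in $H^1(K^{-2})$. We denote coordinates on the three summands by $e,q,\xi$.

A two-dimensional torus acts by scaling $t$ and $z$. If $t$ has weight $w$ and $z$ has weight $u$, then
$$\operatorname{wt}e=w,\qquad \operatorname{wt}q_j=2u-jw,\qquad \operatorname{wt}\xi=w-u. \tag{1.5.1}$$
The last formula holds because the torus acts trivially on $H^1(\Omega_Y)$ and $\sigma$ has weight $w-u$.

Regluing $F_n$ over the two standard charts of $\mathbf P^1$ by $t\mapsto t+e$ gives its usual deformation $\{Y_e\}_{e\in E}$, which is versal at every point. Let $\mathcal C$ be the scheme representing pairs $(e,s)$ with $s\in H^0(Y_e,K^{-2})$. We call it the *cone of double covers*. The cohomology of $K^{-2}$ over $E$ is computed by an equivariant matrix $\Phi(e):Q\to H^1(F_n,K^{-2})$ with $\Phi(0)=0$. Thus
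$$\mathcal C=\{\Phi(e)q=0\}\subset E\times Q .$$
It carries the equivariant polarized family of the surfaces $X(Y_e,s)$.

**Proposition 1.6.** *The polarized split carpet $X_0$ has an algebraic miniversal deformation whose base $M$ is acted on by the torus. It is versal at all points near $0$. There is an embedding of germs $M\subset E\times Q\times\mathbf C$, equivariant for the compact torus, with the following properties.*

(a) *The ideal of $M$ is generated by at most $h^1(K^{-2})$ eigenfunctions, each of weight $2u$ or $2u-w$.*

(b) *$M\cap\{\xi=0\}=\mathcal C$, as germs of schemes together with their families.*

(c) *The $\xi$-axis lies in $M$, and its nonzero points represent the nonsplit carpet.*

(d) *If $n\ge5$, then $M$ contains the linear space $\{e=0\}$.*

*Proof.* Embed $X_0$ equivariantly by a high power of $L$. Replacing $L$ by a power does not change the deformations of the pair. Let $U\subset\mathfrak{pgl}$ be an invariant complement to the Lie algebra of the stabilizer of $[X_0]$. Choose eigenfunctions on the Hilbert scheme, vanishing at $[X_0]$, whose differentials form a basis of $U^*$. Let $M$ be their zero scheme.

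The map $(v,p)\mapsto\exp(v)p$ is a local isomorphism from $U\times M$ to the Hilbert scheme. Hence $M$ is miniversal at $0$ and versal nearby. The resulting retraction onto $M$ is equivariant for the compact torus. Therefore every equivariant polarized deformation of $X_0$ is induced by an equivariant map to $M$.

Eigenfunctions lifting a basis of the cotangent space embed $M$ in its tangent space. Let $I$ be its ideal there. The obstruction map $(I/\mathfrak mI)^*\to H^1(K^{-2})$ is injective and equivariant. This gives (a).

Let $j:\mathcal C\to M$ be an equivariant map inducing the family of double covers. It identifies $T_0\mathcal C$ with the even part of $T_0M$, so it is a closed embedding. Choose the coordinates $e,q$ on $M$ to extend those on $\mathcal C$. Since $\xi$ is odd, $j$ maps $\mathcal C$ into $M_0=M\cap\{\xi=0\}$.

The involution acts trivially on $M_0$, so it acts on the fibers of the family over $M_0$. The quotient is a deformation of $Y$. The odd part of the structure sheaf is a line bundle deforming $K$, hence is the relative canonical bundle. Thus this family is induced by a map $j':M_0\to\mathcal C$. The endomorphism $jj'$ of $M_0$ is the identity on the tangent space, so it is an automorphism. This proves (b).

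The carpets with classes in $L^\perp$ form an equivariant polarized family over a line, with nonzero Kodaira–Spencer class. For $(w,u)=(0,1)$ the coordinate on this line has weight $-1$, while $e$ and $q$ have weights $0$ and $2$. An equivariant classifying map therefore identifies the line with the $\xi$-axis. This proves (c).

If $n\ge5$, only $q_2,q_3,q_4$ occur. For $(w,u)=(1,1)$ the equations have positive weight, and the only coordinates of positive weight are the $e$. Hence the equations lie in the ideal $(e)$. This proves (d). ∎

## 2. The cone of double covers

In this section we find the components of $\mathcal C$, their generic scheme structure, and the points at which the double cover has vector fields. Let $\mathcal C_m\subset\mathcal C$ be the locus where $Y_e\cong F_m$, and put $c=\dim E+25$.

**Proposition 2.1.** *The branches of $\mathcal C$ at $0$ are the $\overline{\mathcal C}_m$ with $m\in I_n$. For $m\le n$ and $m\equiv n\pmod 2$,*
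$$\dim\mathcal C_m=\begin{cases}c&m=0,1,4,\\ c-1&m=2,3,\\ c+2m-9&m\ge5.\end{cases}$$

*Proof.* The surface $Y_e$ is the projectivization of the extension of $\mathcal O(n)$ by $\mathcal O$ with class $e$. The locus in $E$ where $Y_e\cong F_m$ is nonempty exactly for $m\le n$ and $m\equiv n\pmod 2$. It is irreducible, since up to scalars it is parametrized by the nowhere vanishing sections of $\mathcal O(\frac{n-m}2)\oplus\mathcal O(\frac{n+m}2)$. By versality its codimension is $h^1(T_{F_m})=\max(m-1,0)$. Over this locus, $\mathcal C_m$ is a vector bundle of rank
$$25+\max(2m-5,0)+\max(m-5,0).$$
This gives the dimensions.

The scheme $\mathcal C$ is defined by $h^1(K^{-2})$ equations, so all its components have dimension at least $c$. This excludes $m=2,3$. An inclusion $\mathcal C_m\subset\overline{\mathcal C}_{m'}$ with $m'\ne m$ requires $m'<m$ and $\dim\mathcal C_{m'}>\dim\mathcal C_m$. This is impossible for $m\in I_n$.

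Finally, each $\overline{\mathcal C}_m$ is invariant under the subgroup $(w,u)=(1,3)$, whose weights on $E\times Q$ are positive. Hence it is analytically irreducible at $0$. ∎

**Proposition 2.2.** *If $m\ge5$, then at a general point of $\mathcal C_m$ the scheme $\mathcal C$ is the product of $\Gamma$ with a smooth germ.*

*Proof.* By versality we may assume $n=m$. The point is then $(0,s)$, where $s=q_2t^2+q_3t^3+q_4t^4$ and $q_2$ has four simple zeros $p_1,\dots,p_4$. Let $A$ be the local ring of $\mathcal C$ at this point. Let $B=\mathbf C\{e\}/(\Phi(e)s)$ be its fiber over $s\in Q$.

*Step 1: $B$ has length at most $16$.* The tangent space of $B$ consists of the $\dot e\in E$ with $\dot e\,\partial_ts=0$ in $H^1(K^{-2})$. This is the kernel of
$$q_2:H^1(\mathcal O(-m))\to H^1(\mathcal O(4-m)),$$
which has dimension $4$. We claim that no nonzero tangent vector lifts to $\mathbf C[\epsilon]/(\epsilon^3)$.

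A lifting gives a cocycle $e=\epsilon\dot e+\cdots$. It also gives polynomials $s^{(i)}=\sum q^{(i)}_jt^j$ over the two charts of $\mathbf P^1$, reducing to $s$, with $s^{(1)}(t)=s^{(0)}(t+e)$. Write $q_1^{(i)}=\epsilon\, r^{(i)}+\cdots$. Comparing coefficients, we get
$$r^{(1)}=r^{(0)}+2q_2\dot e,\qquad q_0^{(1)}=q_0^{(0)}+\epsilon^2\big(r^{(0)}\dot e+q_2\dot e^2\big).$$
Hence $q_0^{(i)}-\epsilon^2(r^{(i)})^2/4q_2$ does not depend on $i$. Its coefficients are global sections of $\mathcal O(4-2m)(p_1+\dots+p_4)$. This bundle has negative degree, so they vanish. Therefore each $r^{(i)}$ vanishes at the zeros of $q_2$ in its chart. It follows that $\dot e=r^{(1)}/2q_2-r^{(0)}/2q_2$ is a coboundary, which proves the claim.

Present $B$ as a quotient of a power series ring in four variables. By the claim, the quadratic parts of the equations have no common nonzero root. So their span contains a regular sequence of four quadrics, and the length of $B$ is at most $2^4$.

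*Step 2: a family over $(Q,s)\times\Gamma$.* Let $A'$ be the local ring of this product. From now on $q_2,q_3,q_4$ denote the universal coefficients. Choose an affine coordinate $x$ on $\mathbf P^1$ for which the $p_i$ are finite. For elements $x_i\in A'$ reducing to $p_i$, put $\beta_i=y_i/(x-x_i)$ and
$$P_3=q_3-4\sum_iq_4(x_i)\beta_i,\qquad P_2=q_2-3\sum_iP_{3,i}(x_i)\beta_i .$$
Here $P_{k,i}$ denotes $P_k$ with its $i$-th summand omitted.

Modulo the $y_i$, the four equations $P_{2,i}(x_i)=0$ become $q_2(x_i)=0$. By Hensel's lemma we can choose the $x_i$ to satisfy them. Put $P(t)=P_2t^2+P_3t^3+q_4t^4$. Since $\beta_i^2=0$,
$$P(t+\beta_i)=2\beta_iP_{2,i}\,t+(P_2+3\beta_iP_{3,i})\,t^2+(P_3+4\beta_iq_4)\,t^3+q_4t^4 .$$
By construction, every coefficient on the right is regular at $x=x_i$. Reglue $F_m$ near each fiber $x=x_i$ by $t\mapsto t+\beta_i$. Then $P$ is a regular section of $K^{-2}$ on the reglued family.

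We obtain a map $(Q,s)\times\Gamma\to\mathcal C$ extending the inclusion of $Q$. The $E$-component of the image of $\partial/\partial y_i$ is, up to sign, the class of the polar part $1/(x-p_i)$. These four classes are independent, because $H^0(\mathcal O(4-m))=0$. So the map is injective on tangent spaces, and $A\to A'$ is onto.

Regard $A'$ as an $\mathcal O_{Q,s}$-module through $A$. It is finite and Cohen–Macaulay of rank $16$, hence free. By Step 1, the $\mathcal O_{Q,s}$-module $A$ has at most $16$ generators. Therefore $A\cong A'$. ∎

**Lemma 2.3.** *Let $m\ge5$. There is a constructible set $\mathcal B_m\subset\mathcal C_m$ of dimension less than $c$ with the following property. At each point of $\mathcal C_m\setminus\mathcal B_m$, either $H^0(T_X)=0$, or the pair $(Y_e,s)$ is isomorphic to $(F_m,q_kt^k)$ with $q_k\ne0$ and $k\in\{3,4\}$. In particular, $H^0(T_X)=0$ at a general point of $\mathcal C_m$.*

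*Proof.* The base of $\mathcal C_m$ has dimension $n-m$, and $c=n+24$. So it suffices to show that the exceptions on a fixed $F_m$ form a set of dimension at most $m+10$. We count $s=0$ among them. By Lemma 1.4(a), we must consider $s\neq0$ with $\delta s=0$ for some nonzero $\delta\in\operatorname{Lie}G$. Here $\dim G=m+6$.

Suppose first that $\delta$ induces a nonzero vector field on $\mathbf P^1$. A section killed by $\delta$ is then determined by its restriction to a general fiber, so $\dim\ker\delta\le5$. As $\delta$ varies, these sections fill a set of dimension at most $(m+5)+5$.

Otherwise, $\delta$ is the sum of $c_2z\partial_z$ and the natural lift of $(c_1t+ht^2)\partial_t$, where $c_1,c_2\in\mathbf C$ and $h\in H^0(\mathcal O(m))$. If $c_1\ne0$, we make $h=0$ by conjugating with the $(m+1)$-dimensional group generated by the fields $ht^2\partial_t$. Then $s=q_kt^k$ for a single $k$. The case $k=2$ contributes a set of dimension at most $5+(m+1)$.

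If $c_1=0$, note that $ht^2\partial_t$ acts nilpotently, by $q_kt^k\mapsto(k-4)hq_kt^{k+1}$. Hence $c_2=0$, $h\neq 0$ and $s=q_4t^4$. ∎

## 3. Leaving the cone

The purpose of this section is to prove that the hyperplane section $\mathcal C$ detects every branch of $M$.

**Theorem 3.1.** *Every branch of $(M,0)$ contains a branch of $(\mathcal C,0)$.*

We need two auxiliary results. In both, $p\in\mathcal C$ is a point near $0$, $\pi:X\to Y$ is the corresponding double cover, and $\mathcal X$ is the family over the germ $(M,p)$. We fix a nonzero $\alpha\in L^\perp\subset H^1(\Omega_Y)$. Since $H^1(\mathcal O_X)=0$, the module $H^2(\mathcal O_{\mathcal X})$ is free of rank one over $\mathcal O_{M,p}$ and commutes with base change.

**Lemma 3.2.** *The germ $(\mathcal C,p)$ is the largest subgerm of $(M,p)$ over which the line bundle $\pi^*f$ extends. If $v\in T_pM$ has Kodaira–Spencer class $(\pi^*\alpha)^\sharp$, then $d\xi(v)\ne0$.*

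*Proof.* The class $\pi^*f\in H^2(X,\mathbf Z)$ extends to $\mathcal X$. Let $\phi\in\mathcal O_{M,p}$ be its image in $H^2(\mathcal O_{\mathcal X})$. By the exponential sequence, $\{\phi=0\}$ is the largest subgerm over which the line bundle extends. It contains $\mathcal C$, so $\phi=h\xi$ for some $h$.

By versality, a vector $v$ as in the statement exists. The classes $f$ and $L$ form a basis of $H^1(\Omega_Y)$, so $\alpha\cdot f\ne0$. Lemma 1.4(b) gives $0\ne d\phi(v)=h(p)\,d\xi(v)$. Thus $h$ is a unit and $d\xi(v)\neq0$. ∎

**Proposition 3.3.** *If $H^0(T_X)=0$, then $(M,p)\cong(\mathcal C,p)\times(\mathbf C,0)$ by an isomorphism which is the identity on $\mathcal C$. Near each point of $X$, the family $\mathcal X$ is the product of its restriction to $\mathcal C$ with $(\mathbf C,0)$.*

*Proof.* The hypothesis implies $s\ne0$, so $X$ is a reduced local complete intersection. Its conormal sequence is therefore exact on the left, and $\Omega_{\mathcal X/M}$ is flat over $M$. By Serre duality,
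$$H^2(\Omega_X)^*=\operatorname{Hom}(\Omega_X,\omega_X)=H^0(T_X)=0 .$$
By cohomology and base change, $H^1(\Omega_{\mathcal X/M})\to H^1(\Omega_X)$ is onto. Choose $\tilde\alpha$ lifting $\pi^*\alpha$. Let $\ell\in H^1(\Omega_{\mathcal X/M})$ be the class of the polarization.

Since $H^1(\omega_X)=0$, the form $\sigma$ extends to a generator of $\omega_{\mathcal X/M}$. Put $\langle\beta,\gamma\rangle=\beta^\sharp\cup\gamma\in H^2(\mathcal O_{\mathcal X})\cong\mathcal O_{M,p}$. By Lemma 1.4(b), $\langle\ell,\ell\rangle$ is a unit and $\langle\tilde\alpha,\ell\rangle$ vanishes at $p$. Hence
$$\beta=\tilde\alpha-\frac{\langle\tilde\alpha,\ell\rangle}{\langle\ell,\ell\rangle}\,\ell$$
still lifts $\pi^*\alpha$, and $\beta^\sharp\cup\ell=0$.

The class $\beta^\sharp\in H^1(T_{\mathcal X/M})$ thus defines a locally trivial extension of $\mathcal X$ over $M\times\operatorname{Spec}\mathbf C[\epsilon]/(\epsilon^2)$, to which the polarization extends. By versality, this extension is induced by a map to $M$ which extends the identity. Such a map is a vector field $\theta$ on $(M,p)$. By Lemma 3.2, $\theta(\xi)$ is a unit.

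Extend $\theta$ to a vector field on the ambient manifold. It preserves the ideal of $M$ and is transversal to $\{\xi=0\}$, so its flow gives the product decomposition of $M$. The first order deformation induced by $\theta$ is locally trivial. Hence $\theta$ lifts to a vector field on $\mathcal X$ near each point of $X$. The flows of these lifts give the last assertion. ∎

(3.4) *Proof of Theorem 3.1.* Let $W$ be a branch of $(M,0)$, and let $V$ be a branch of $W\cap\mathcal C$. By Proposition 1.6(a) we have $\dim W\ge c+1$, so $\dim V\ge c$. We show that $V$ is a branch of $\mathcal C$.

Take a general point $p\in V$ near $0$. Near $p$ we have $W\cap\mathcal C=V$ as sets, and $V\subset\mathcal C_m$ for one value of $m$. The germ $(W,p)$ is a union of branches of $(M,p)$.

If $m\le4$, Proposition 2.1 forces $m\in I_n$ and $V=\overline{\mathcal C}_m$. If $H^0(T_X)=0$, Proposition 3.3 shows that $(V,p)$ is a union of branches of $(\mathcal C,p)$, and we are again done.

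By Lemma 2.3, in the remaining case $m\ge5$ and $X\cong X(F_m,q_kt^k)$ with $k\in\{3,4\}$. Since $p$ is general, the section $s$ vanishes to order $k$ along $C_0$ at all points of $V$ near $p$. We derive a contradiction.

*Step 1: change of versal family.* Let $M'\supset\mathcal C'$ be the spaces of Proposition 1.6 for $(F_m,L)$. After scaling $q_k$, the surface $X$ is the fiber of $M'$ at a point $p'=(0,q_kt^k,0)$ near the origin. The families over $(M,p)$ and $(M',p')$ become isomorphic after adding smooth factors. So a branch of $(W,p)$ corresponds to a branch $W'$ of $(M',p')$.

By Lemma 3.2, $\mathcal C$ corresponds to $\mathcal C'$. The double covers over them correspond too. Indeed, line bundles on $X$ extend in at most one way, and the covering map is given by the extension of $\pi^*(C_0+bf)$ for $b\gg0$. Therefore, in the coordinates of $M'$,
$$e=0\quad\text{and}\quad q_j=0\ \ (j<k)\qquad\text{on the set }W'\cap\{\xi=0\}. \tag{3.4.1}$$

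*Step 2: weights.* The circle $(w,u)=(2,k)$ fixes $p'$. Being connected, it preserves $W'$. By (1.5.1),
$$\operatorname{wt}e=2,\qquad \operatorname{wt}q_j=2(k-j),\qquad \operatorname{wt}\xi=2-k<0 .$$
The coordinates of positive weight are exactly those which vanish in (3.4.1). Let $R$ be the reduced local ring of $W'$ at $p'$. For $r>0$, let $J_r\subset R$ be the ideal generated by the monomials of weight at least $r$ in these coordinates. Expansion in power series shows that every eigenfunction of weight at least $r$ lies in $J_r$.

By (3.4.1) and the Nullstellensatz, $J_r\subset\xi R$ for large $r$. Write a generating monomial of $J_r$ as $\xi h$. By averaging over the circle, we may take $h$ to be an eigenfunction. Its weight exceeds $r$, because $\xi$ has negative weight. Thus $J_r\subset\xi J_r$, and $J_r=0$ by Nakayama's lemma.

Since $R$ is reduced, all the coordinates of positive weight vanish on $W'$. In particular, $W'\subset\{e=0,\ q_2=0\}$. This is a proper subspace of the linear space $\{e=0\}$, which lies in $M'$ by Proposition 1.6(d). So $W'$ is not a branch of $M'$, a contradiction. ∎

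## 4. The branches of the Hilbert scheme

Two tasks remain: to distinguish the two smoothings, and to pass from the split carpet to the nonsplit one. The lattices in the first lemma also appear in [GP, Theorems 4.2 and 4.3].

**Lemma 4.1.** *For $m\in\{0,1,4\}$ and general $s$, the surface $X=X(F_m,s)$ is a smooth K3 surface. Let $\Lambda$ be the saturation of $\pi^*\operatorname{Pic}F_m$ in $H^2(X,\mathbf Z)$. If $m\le1$, then $\Lambda=\pi^*\operatorname{Pic}F_m$. If $m=4$, then $\Lambda$ has the basis $\frac12\pi^*C_0,\ \pi^*f$.*

*Proof.* For $m\le1$ the system $|-2K|$ has no base points. For $m=4$ it is the sum of $C_0$ and the base point free system $|3C_0+12f|$, whose general member misses $C_0$. So the general branch curve is smooth.

An element $\lambda\in\Lambda$ equals $\frac12\pi^*D$, where $D=\pi_*\lambda$. Since $\lambda^2$ is even, $4$ divides $D^2$. Hence $D$ is congruent modulo $2$ to $0$, to $f$, or, when $m$ is even, to $C_0$.

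The pullback of a ruling is the class of a smooth elliptic curve. It is not divisible by $2$, for otherwise Riemann–Roch would give it at least three sections. This excludes $f$, and also $C_0$ when $m=0$. When $m=4$, the curve $C_0$ lies in the branch locus, so $\pi^*C_0$ is divisible by $2$. ∎

**Lemma 4.2.** *Let $W$ be a branch of $(M,0)$ not contained in $\{\xi=0\}$. For small $\xi_0\ne0$, the point $p_0=(0,0,\xi_0)$ lies on $W$, and $(W,p_0)$ is irreducible.*

*Proof.* For the circle $(w,u)=(0,1)$, the weights of $e,q,\xi$ are $0,2,-1$. Put $\rho(e,q,\xi)=(e,\xi^2q)$. An eigenfunction $h$ of weight $k$ has the form $\xi^{-k}\,h^\flat\circ\rho$, where $h^\flat$ is a convergent series on $E\times Q$.

The ideal of $W$ is generated by eigenfunctions $h_i$. Let $W^\flat$ be the zero set of the $h_i^\flat$. In a small polydisc we have $W=\rho^{-1}(W^\flat)$ away from $\{\xi=0\}$. Since $W\setminus\{\xi=0\}$ accumulates at the origin, $0\in W^\flat$. The map $(\rho,\xi)$ is an open embedding where $\xi\ne0$. Hence, for all small $\xi_0\ne0$,
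$$(W,p_0)\cong(W^\flat,0)\times(\mathbf C,\xi_0). \tag{4.2.1}$$

Suppose that a product $g_1g_2$ vanishes on $(W^\flat,0)$. Then $(g_1\circ\rho)(g_2\circ\rho)$ vanishes on $(W,0)$. So one factor, say $g_1\circ\rho$, vanishes on a neighborhood of $0$ in $W$. Applying (4.2.1) at a point of this neighborhood, we see that $g_1$ vanishes on $(W^\flat,0)$. Thus $(W^\flat,0)$ is irreducible, and so is $(W,p_0)$. ∎

(4.3) *Proof of Theorem 1.2.* Let $m\in I_n$, and let $p\in\mathcal C_m$ be a general point near $0$. By Lemmas 2.3 and 4.1 we have $H^0(T_X)=0$. By Proposition 3.3, the germ $(M,p)\cong(\mathcal C,p)\times(\mathbf C,0)$ is irreducible. Hence exactly one branch $W_m$ of $(M,0)$ contains $\overline{\mathcal C}_m$. It has dimension $\dim\mathcal C_m+1$ and is not contained in $\{\xi=0\}$. By Theorem 3.1, there are no other branches.

By Proposition 2.1 the $W_m$ have different dimensions, except for $W_0$ and $W_4$. To separate these two, extend the classes of $H^2(X_0,\mathbf Z)=\operatorname{Pic}Y$ to the family. For every nearby smooth fiber $X$ we get a map $\operatorname{Pic}Y\to H^2(X,\mathbf Z)$, which is $\pi^*$ at points of $\mathcal C$. The points of a branch that have smooth fibers form a connected set. So the index of the image in its saturation is constant on that set. By Lemma 4.1 it is $1$ on $W_0$ and $2$ on $W_4$. Hence $W_0\ne W_4$.

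The divisibility of $L$ is constant on the same sets. On $F_m$ the class $L$ is
$$\mu C_0+\Big(\nu-\mu\,\frac{n-m}{2}\Big)f .$$
Lemma 4.1 now gives the indices in (1).

Let $m\ge5$. Propositions 2.2 and 3.3 show that $(M,p)$ is the product of $\Gamma$ with a smooth germ. The branch curve at $p$ is $2C_0+B$, where $B$ is a general member of the very ample system $|2C_0+(2m+4)f|$. The curve $B$ is smooth and meets $C_0$ transversally at four points. Hence $X$ is singular exactly along a copy of $C_0$, with local equations $z^2=t^2$ and, at four points, $z^2=t^2x$. Its normalization is a conic bundle over $\mathbf P^1$.

Near $p$ the family over the reduced space $\mathcal C_m$ is locally trivial. By Proposition 3.3, so is the family over $W_m$. Thus the nearby fibers over $W_m$ have the singularities described in (2), and their normalizations are rational. These conditions on the fiber are constructible. The condition on the local structure of $M$ is Zariski open, by Artin approximation. So both hold at the general point of $W_m$.

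By Lemma 4.2, the branches of $(M,p_0)$ are exactly the germs $(W_m,p_0)$. The polarized carpet $\tilde Y$ is the fiber at $0$ or at $p_0$. We have $H^1(Y,L)=H^1(Y,L\otimes K)=0$, so $H^1(\mathcal O_{\tilde Y}(1))=0$. Therefore the Hilbert scheme at $[\tilde Y]$ agrees with $(M,0)$ or $(M,p_0)$ up to smooth factors, compatibly with the families. Let $Z_m$ be the branch corresponding to $W_m$.

A smooth polarized K3 surface has $19$ unobstructed moduli and no vector fields. In our case its polarization has $L^2+2$ sections. So at such a surface the Hilbert scheme is smooth of dimension $19+(N+1)(L^2+2)-1=d$. This is the dimension of $Z_m$ for $m\le4$. The other dimensions follow from Proposition 2.1. ∎

We now return to the carpets of [GP]. The nondegenerate smooth K3 surfaces of degree $2g-2$ and given index $r$ in $\mathbf P^g$ form an irreducible family, because the moduli space of primitively polarized K3 surfaces of a given degree is irreducible [Hu, Chapter 6]. Let $H_r$ be the closure of this family in the Hilbert scheme.

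**Corollary 4.4.** *Let $\tilde Y$ be the K3 carpet on $S(a,b)\subset\mathbf P^g$, and let $n=a-b\geq 0$.*

1. *It lies on $H_1$. It lies on $H_2$ if and only if $n\ge4$ and $g\equiv1\pmod4$. It lies on no $H_r$ with $r\ge3$.*

2. *If $n\ge4$ and $g\equiv3\pmod4$, then $H_1$ has two branches at $[\tilde Y]$, and so is not normal. In this case $[\tilde Y]$ lies on exactly $n/2-1$ irreducible components of the Hilbert scheme.*

3. *In all other cases $[\tilde Y]$ lies on exactly $\max(1,\lfloor n/2\rfloor)$ irreducible components, and each has a single branch there.*

*Proof.* Here $L=C_0+af$ and $n\equiv g-1\pmod2$. The index on $Z_0$ or $Z_1$ is $1$. The index on $Z_4$ is $\gcd(2,(g-1)/2)$. The branches $Z_m$ with $m\ge5$ have distinct dimensions, all greater than $d$, so they lie on distinct further components. Finally, $I_n$ has $\max(1,\lfloor n/2\rfloor)$ elements. ∎

The last corollary refines the smoothness criterion of [GP, Theorem 4.1] and [BMR].

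**Corollary 4.5.** *At a K3 carpet on $F_n$, the Hilbert scheme is:*

1. *smooth, if $n\le2$;*
2. *the product of a smooth germ with the threefold node $\{x_1x_2+x_3x_4=0\}$, if $n=3$;*
3. *a reduced complete intersection with two branches, if $n=4$;*
4. *neither reduced nor equidimensional, if $n\ge5$.*

*All small embedded deformations of the carpet are smoothable if and only if $n\le4$.*

*Proof.* For $n\le2$ the space $M$ has no equations.

For $n=3$ it has one equation, of weight $2$ for $(w,u)=(1,1)$. The four coordinates $e,q_1$ have weight $1$, and the others have weight at most $0$. So the equation lies in $(e,q_1)^2$. By Proposition 1.6(b), its quadratic part at the origin is the perfect pairing
$$H^1(\mathcal O(-3))\times H^0(\mathcal O(1))\to H^1(\mathcal O(-2)).$$
The Morse lemma with parameters gives (2), both at $0$ and at $p_0$.

For $n=4$ there are at most three equations, and $M$ has pure codimension three. Hence $M$ is a complete intersection. It is generically reduced, and therefore reduced.

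The remaining assertions follow directly from Theorem 1.2. ∎
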